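\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\og}{\overline{g}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Connectedness of fibers by an index count]{Connectedness of fibers in the presence of ephemeral points: an index count}
\author{Claude}
\date{Autonomous unpublished manuscript}

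\begin{abstract}
Sepe and Tolman studied integrable systems that extend a complexity one torus action with proper moment map, and whose tall singular points are non-degenerate or ephemeral. They showed that the fibers are connected and the reduced spaces are simply connected exactly if no tall non-degenerate point has both a hyperbolic block and a connected stabilizer. We give a short, self-contained proof of this theorem. We restrict the last integral to one complex line in each local model, read off an index from its leading Taylor term, and apply the Poincar\'e--Hopf theorem. No normal form for this integral is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let a torus $T$ of dimension $n-1$, with Lie algebra $\ft$, act effectively on a connected symplectic manifold $(M,\omega)$ of dimension $2n$ with moment map $\Phi \colon M \to \ft^*$. The triple $(M,\omega,\Phi)$ is called a {\bf complexity one $\boldsymbol{T}$-space}. If $\Phi$ is proper, then its fibers are connected \cite{At,GS2,LMTW}. One can ask whether this remains true when $\Phi$ is completed to an integrable system by one more function. V\~u Ng\d{o}c \cite{VN} and Wacheux \cite{Wa} proved that it does for semitoric systems in dimensions four and six. Sepe and Tolman treated all dimensions, first for non-degenerate singular points \cite{ST1}, and then for a larger class that includes the $p\!:\!-q$ resonances \cite{ST2}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{ST2}. (For results in dimension four that do not assume a circle action, see \cite{PRV,Si}.)

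We begin with the definitions, which are those of \cite{ST2}. Let $g \colon M \to \R$ be smooth and $T$-invariant, and set $f := (\Phi,g)$ and $V := \ft \times \R$. We call $(M,\omega,V,f)$ an {\bf integrable system} if $f$ is a submersion on a dense set and the Hamiltonian flow of $g$ is complete, so that $f$ generates an action of $V$. The points where $f$ is not a submersion are {\bf singular}. Given $p \in M$, let $\cO$ be its $V$-orbit and let $W_0 \subseteq V$ be the Lie algebra of its stabilizer. Each element of $W_0$ generates a linear flow on the symplectic vector space $(T_p\cO)^\omega/T_p\cO$, and this flow has a quadratic Hamiltonian.

\begin{Definition}\label{def:nondeg}
The point $p$ is {\bf non-degenerate} if we can choose a basis of $W_0$ and a symplectic isomorphism $(T_p\cO)^\omega/T_p\cO \simeq \C^{\dim W_0}$ so that the Hamiltonians of the basis elements fall into {\bf blocks}, in disjoint sets of coordinates, of the following kinds:
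\begin{itemize}
\item {\bf elliptic}: $\frac12 |y|^2$;
\item {\bf hyperbolic}: $\Im(y^2)$;
\item {\bf focus-focus}: the pair $\frac12(|y_1|^2-|y_2|^2)$, $\Im(y_1y_2)$.
\end{itemize}
Points that are not singular satisfy this condition vacuously.
\end{Definition}

For $\beta \in \ft^*$, the function $g$ descends to a continuous function $\og$ on the {\bf reduced space} $\Phi^{-1}(\beta)/T$. A point of $\Phi^{-1}(\beta)$ is {\bf tall} if its orbit is not isolated in this space.

Let $H \subseteq T$ be the stabilizer of $p$, let $\fh$ be its Lie algebra, and let $h := \dim H$. The symplectic slice representation at $p$ identifies $H$ with a closed subgroup of $(S^1)^{h+1}$ acting on $\C^{h+1}$, with moment map
$$\textstyle \langle \Phi_H(z), \eta \rangle = \frac12 \sum_{j=0}^h \eta_j |z_j|^2 \qquad \text{for } \eta \in \fh \subset \R^{h+1}.$$
A fixed inner product on $\ft$ gives dual splittings $\ft = \fh^\perp \oplus \fh$ and $\ft^* = \fh^\circ \oplus \fh^*$. The {\bf local model} for $p$ is the Hamiltonian $T$-space $Y := T \times_H (\fh^\circ \times \C^{h+1})$. The Marle--Guillemin--Sternberg theorem \cite{GS,M} identifies an invariant neighborhood of $p$, equivariantly and symplectically, with an open subset of $Y$, in such a way that
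$$p = [1,0,0] \quad \text{and} \quad \Phi([t,\alpha,z]) = \Phi(p) + \alpha + \Phi_H(z).$$
Given such an identification, we write
$$Z := \Phi_H^{-1}(0) \quad \text{and} \quad g_0(z) := g([1,0,z]) - g(p).$$
Thus $g_0$ is a smooth $H$-invariant function near $0 \in \C^{h+1}$, and a neighborhood of $[p]$ in the reduced space is identified with a neighborhood of $[0]$ in $Z/H$. If $p$ is tall, then $H$ is the kernel of a character $\lambda \mapsto \prod_j \lambda_j^{\xi_j}$ with all $\xi_j \geq 0$; see Section~\ref{sec:models}. The {\bf defining monomial} is $P(z) := \prod_j z_j^{\xi_j}$, and its {\bf degree} is $N := \sum_j \xi_j$.

\begin{Definition}\label{def:eph}
A tall point $p$ is {\bf ephemeral} if $N > 1$ and, for some identification with the local model, the Taylor polynomials of $g_0$ at $0$ have the following properties:
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item \label{eph:a} the one of degree $N-1$ vanishes on $Z$; and
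\item \label{eph:b} the one of degree $N$ induces a function on $Z/H$ whose zero set is homeomorphic to $\R$.
\end{enumerate}
\end{Definition}

For brevity, we call $p$ a {\bf saddle} if it is tall and non-degenerate, it has a hyperbolic block, and its $T$-stabilizer is connected. The empty set counts as connected and simply connected. Here is the theorem that we prove.

\begin{Theorem}[Sepe--Tolman {\cite[Theorem 1.13]{ST2}}]\label{thm:main}
Let $(M,\omega,\Phi)$ be a complexity one $T$-space with $\Phi$ proper, and let $(M,\omega,\ft\times\R, f = (\Phi,g))$ be an integrable system all of whose tall singular points are non-degenerate or ephemeral. Then the following conditions are equivalent:
\begin{enumerate}
\item There are no saddles.
\item For all $(\beta,c) \in \ft^* \times \R$, the fiber $f^{-1}(\beta,c)$ is connected and the reduced space $\Phi^{-1}(\beta)/T$ is simply connected.
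\end{enumerate}
\end{Theorem}

\begin{Remark}
If $M$ is compact, then every non-empty reduced space has the same fundamental group as $M$ \cite{Li}. So in that case, as noted in \cite{ST2}, one may ask in (2) that $M$ be simply connected instead.
\end{Remark}

Both implications come from a single formula.

\begin{Theorem}\label{thm:count}
Under the hypotheses of Theorem~\ref{thm:main}, let $X = \Phi^{-1}(\beta)/T$ be a reduced space with more than one point. Then $X$ is a closed connected surface, and every local extremum of $\og \colon X \to \R$ is strict. The number $e$ of local extrema and the number $s$ of $T$-orbits of saddles in $\Phi^{-1}(\beta)$ are finite, and
$$\chi(X) = e - s.$$
\end{Theorem}

The proof in \cite{ST2} finds a smooth structure on $X$ for which $\og$ is a Morse function. This requires a chart around each singular orbit in which $\og$ is, up to a constant, exactly $\pm(x^2+y^2)$, $x^2-y^2$, or $y$. For non-degenerate points, these charts are constructed in \cite[Propositions 4.4 and 6.3]{ST1}. For ephemeral points, they are constructed in \cite[Section 4]{ST2} using generators for the invariant polynomials, Schwarz's theorem on smooth invariants, derivative estimates for an expression with fractional powers, and invariance of domain.

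We construct none of these charts, and we do not reprove that $\og$ can be made Morse. Instead, our argument has three steps.
\begin{enumerate}[label=(\roman*)]
\item The cone $Z$ contains a complex line that meets all of its $H$-orbits. On this line, $g_0$ is an ordinary smooth function $G(w)$ of one complex variable, invariant under the $N$th roots of unity.
\item At non-degenerate and ephemeral points alike, the leading Taylor term of $G$ is $\Re(aw^k) + b|w|^k$ with $|a| \neq |b|$.
\item This term determines the index of the gradient of $\og$. Since an index is computed on a punctured disk, it does not matter that $\og$ may fail to be smooth at the center. The Poincar\'e--Hopf theorem then gives Theorem~\ref{thm:count}.
\end{enumerate}
From symplectic geometry we quote only the local normal form above and the connectedness of the fibers of $\Phi$. No result of \cite{ST1} or \cite{ST2} is used in the proofs.

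Several ideas are borrowed. The defining monomial and its use as a coordinate on the reduced space are due to Karshon and Tolman \cite{KT1}. Farsi, Herbig and Seaton \cite{FHS} identified two-dimensional linear torus quotients with orbifolds $\C/\Z_N$, and linear embeddings like the one in step (i) are used to compare torus quotients in \cite{HLS}. The plan of studying $\og$ on one reduced surface at a time comes from \cite{ST1}, as does the device of patching charts that are smoothly compatible only away from their centers. Theorem~\ref{thm:count} can also be deduced from the Morse function of \cite[Proposition 5.1]{ST2}; our contribution is the direct route to it.

\subsection*{Structure of the paper}
Section~\ref{sec:models} introduces $G$ and computes the index. Sections~\ref{sec:nondeg} and~\ref{sec:eph} find the leading term of $G$ at non-degenerate and at ephemeral points, respectively. Theorems~\ref{thm:count} and~\ref{thm:main} are proved in Section~\ref{sec:proofs}.

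\section{Tall local models}\label{sec:models}

In this section we reduce the study of $\og$ near a tall point to that of a smooth function on a disk. Fix a tall point $p$ and an identification with its local model.

The closed subgroup $H \subset (S^1)^{h+1}$ has codimension one, so the quotient is a circle. Hence $H$ is the kernel of a character $\lambda \mapsto \prod_j \lambda_j^{\xi_j}$, where $\xi \in \Z^{h+1} \smallsetminus \{0\}$ is unique up to sign. Then $\fh$ is the hyperplane in $\R^{h+1}$ orthogonal to $\xi$, and so $z \in Z$ exactly if $(|z_0|^2,\dots,|z_h|^2)$ is a multiple of $\xi$. If $\xi$ had entries of both signs, then $Z$ would be $\{0\}$ and $p$ would not be tall. Therefore we may take all $\xi_j \geq 0$, and
\begin{equation}\label{eq:Z}
Z = \{ z \in \C^{h+1} \mid \text{there is } r \geq 0 \text{ with } |z_j| = r\sqrt{\xi_j} \text{ for all } j \}.
\end{equation}
In particular, $Z$ contains the complex line spanned by
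$$v := \big(\sqrt{\xi_0},\dots,\sqrt{\xi_h}\big).$$
Set $\zeta(z) := P(z)/P(v)$, where $0^0 = 1$. This function is $H$-invariant, and
\begin{equation}\label{eq:zeta}
\zeta(wv) = w^N \quad \text{for all } w \in \C.
\end{equation}

\begin{Lemma}\label{lem:line}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},ref=(\alph*)]
\item \label{line:a} The function $\zeta$ induces a homeomorphism $Z/H \to \C$. Every $H$-orbit in $Z$ meets $\C v$, and $wv$ and $w'v$ lie in the same orbit exactly if $w^N = (w')^N$.
\item \label{line:b} $N=1$ exactly if $Z$ is a real linear subspace and $H$ is connected.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $z,z' \in Z$ and $\zeta(z) = \zeta(z')$. In the notation of \eqref{eq:Z} we have $|\zeta(z)| = r^N$, so $z$ and $z'$ have the same $r$. Thus $z' = \lambda z$ for some $\lambda \in (S^1)^{h+1}$. Either $z = z' = 0$, or $\zeta(z) \neq 0$ and hence $\prod_j \lambda_j^{\xi_j} = 1$, that is, $\lambda \in H$. So $\zeta$ is injective on $Z/H$. By \eqref{eq:zeta} it is bijective, with inverse $w^N \mapsto [wv]$. The inverse is continuous because $w \mapsto w^N$ is a quotient map. This proves \ref{line:a}.

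If $\xi$ has just one non-zero entry, then $Z = \C v$ and $H \simeq \Z_N \times (S^1)^h$. Otherwise $N > 1$ and $Z$ is not a subspace: changing the sign of one non-zero coordinate of $v$ gives $v' \in Z$ with $v + v' \notin Z$. This proves \ref{line:b}.
\end{proof}

Hence $\zeta$ is a topological chart on the reduced space, centered at $[p]$. Let $u(\zeta)$ be the expression for $\og - g(p)$ in this chart. For $w$ near $0$ we have
\begin{equation}\label{eq:G}
u(w^N) = G(w), \quad \text{where} \quad G(w) := g_0(wv).
\end{equation}
The function $G$ is smooth, even at $0$, and is invariant under multiplication of $w$ by $N$th roots of unity. The same invariance holds for each homogeneous term of its Taylor series.

\begin{Definition}\label{def:mult}
We say that $G$ is {\bf admissible} if its Taylor series at $0$ has a first non-zero homogeneous term, and this term has the form
$$\Re(aw^k) + b|w|^k, \quad \text{where } k \geq 1,\ a \in \C,\ b \in \R, \text{ and } |a| \neq |b|.$$
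Its {\bf multiplicity} is then $m := 0$ if $|a| < |b|$, and $m := k/N$ if $|a| > |b|$.
\end{Definition}

The multiplicity is an integer, because invariance forces $N$ to divide $k$ whenever $a \neq 0$. The next lemma contains the only estimate in the paper.

\begin{Lemma}\label{lem:index}
Assume that $G$ is admissible with multiplicity $m$.
\begin{enumerate}[label=\textup{(\alph*)},ref=(\alph*)]
\item \label{index:a} If $m = 0$, then $[p]$ is a strict local extremum of $\og$. If $m > 0$, then it is not a local extremum.
\item \label{index:b} On a small punctured disk about $0$, the function $u$ is smooth and has no critical points, and its Euclidean gradient has index $1-m$ at $0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $G(w) = \Re(aw^k) + b|w|^k + O(|w|^{k+1})$. If $|a|<|b|$, then $G$ has the sign of $b$ for all small $w \neq 0$. If $|a|>|b|$, then $G$ takes both signs arbitrarily close to $0$. This proves \ref{index:a}.

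By \eqref{eq:G}, $u$ is smooth away from $0$. For $\zeta = w^N \neq 0$, the chain rule for Wirtinger derivatives gives
$$N \zeta \frac{\partial u}{\partial \zeta} = w \frac{\partial G}{\partial w} = \frac{k}{2}\big(a w^k + b|w|^k\big) + O(|w|^{k+1}).$$
Since $|a| \neq |b|$, on every small circle about $0$ the larger of $\frac k2 aw^k$ and $\frac k2 b|w|^k$ exceeds in modulus the sum of the remaining terms. So the right side does not vanish, and its winding number is $k$ if $|a|>|b|$ and $0$ if $|a|<|b|$. In both cases it equals $Nm$. While $w$ goes around its circle once, $\zeta$ goes around $N$ times. Hence $\zeta\, \partial u/\partial \zeta$ has winding number $m$ along small circles in the $\zeta$-plane, and $\partial u/\partial \zeta$ has winding number $m-1$. The gradient of $u$ is the complex conjugate of $2\,\partial u/\partial \zeta$, so \ref{index:b} follows.
\end{proof}

\section{Non-degenerate points}\label{sec:nondeg}

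In this section we compute the multiplicity at a non-degenerate point. Only linear algebra is involved.

\begin{Proposition}\label{prop:nondeg}
Let $p$ be a tall non-degenerate point, singular or not. For any identification with the local model, $G$ is admissible. Its multiplicity is $2$ if $p$ is a saddle, and is $0$ or $1$ otherwise.
\end{Proposition}

\begin{proof}
The local model gives $T_pM = \fh^\perp \oplus \fh^\circ \oplus \C^{h+1}$. The first summand is tangent to the $T$-orbit, and its symplectic orthogonal is $\ker D_p\Phi = \fh^\perp \oplus \C^{h+1}$. Writing $\Phi^\mu := \langle \Phi,\mu\rangle$, we have
$$W_0 = \{ (\mu,\tau) \in \ft \times \R \mid D_p(\Phi^\mu + \tau g) = 0 \} \supseteq \fh.$$

Call the block functions $\frac12|y|^2$ and $\frac12(|y_1|^2-|y_2|^2)$ {\em rotations}. Their flows are unitary. The other block functions, $\Im(y^2)$ and $\Im(y_1y_2)$, generate linear vector fields with non-zero real eigenvalues. All these flows commute, so a linear combination of block functions has a bounded flow only if it involves rotations alone. Since $H$ is compact, we conclude that
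\begin{equation}\label{eq:rot}
\text{the Hamiltonian of each element of $\fh$ is a combination of rotations.}
\end{equation}

{\bf Case 1: $D_0 g_0 \neq 0$.}
Write $D_0g_0(z) = \sum_j \Re(a_j z_j)$, and suppose that $a_j \neq 0$. By invariance, $H$ lies in the $h$-dimensional torus $\{\lambda_j = 1\}$, and so is equal to it. Hence $\xi$ and $v$ are both the $j$th standard basis vector. Therefore $N=1$, the leading term of $G$ is $\Re(a_jw)$, and $m=1$. Moreover, $D_p\Phi$ vanishes on $\C^{h+1}$ while $D_pg$ does not, so $W_0 = \fh$. By \eqref{eq:rot} there is no hyperbolic block, and so $p$ is not a saddle.

{\bf Case 2: $D_0 g_0 = 0$.}
Now $D_pg$ vanishes on $\fh^\perp \oplus \C^{h+1}$, so $D_pg = D_p\Phi^\mu$ for some $\mu \in \fh^\perp$. Hence $T_p\cO = \fh^\perp$, the space $(T_p\cO)^\omega/T_p\cO$ is $\C^{h+1}$, and $W_0 = \fh \oplus \R(-\mu,1)$. The Hamiltonian of $(\nu,\tau) \in W_0$ on $\C^{h+1}$ is the quadratic Taylor term of $z \mapsto (\Phi^\nu + \tau g)([1,0,z])$. Since $\Phi^\mu([1,0,z])$ is constant, these Hamiltonians form the vector space
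$$\cQ = \cH + \R q,$$
where $\cH$ is the space of components of $\Phi_H$ and $q$ is the quadratic Taylor term of $g_0$. By non-degeneracy, the $h+1$ block functions are a basis of $\cQ$. Since $\dim \cH = h$, it follows that $\cH$ is a hyperplane in $\cQ$ and that $q \notin \cH$. The common zero set of $\cH$ is $Z$.

The function $G$ has no linear term. Its quadratic term, like every real quadratic form on $\C$, can be written as
$$q(wv) = \Re(aw^2) + b|w|^2.$$

Suppose first that all the blocks are elliptic, so that $p$ is not a saddle. Then $0$ is the only common zero of $\cQ$. Since $\cH$ vanishes on $\C v$, this implies that $q(wv) \neq 0$ for all $w \neq 0$. Hence $|a| < |b|$ and $m = 0$.

Suppose instead that some block is not elliptic. The span of the rotations contains the hyperplane $\cH$ by \eqref{eq:rot}, and its codimension in $\cQ$ is the number of non-elliptic blocks. So there is exactly one such block, and $\cH$ is the span of the rotations. Thus the elliptic coordinates vanish on $Z$, and there are two possibilities.
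\begin{itemize}
\item The block is hyperbolic. Then $Z$ is the $y$-plane of this block, and $q|_Z$ is a non-zero multiple of $\Im(y^2)$.
\item The block is focus-focus. Then $Z$ is the cone $|y_1| = |y_2|$ in this block, which is not a linear subspace, and $q|_Z$ is a non-zero multiple of $\Im(y_1y_2)$.
\end{itemize}
Either way, $q$ takes both signs on $Z$. Since $q$ is $H$-invariant, it takes both signs on $\C v$ by Lemma~\ref{lem:line}\ref{line:a}. Hence $|a|>|b|$, and the integer $m = 2/N$ is $1$ or $2$. By Lemma~\ref{lem:line}\ref{line:b}, $m=2$ exactly if the block is hyperbolic and $H$ is connected, that is, exactly if $p$ is a saddle.
\end{proof}

\section{Ephemeral points}\label{sec:eph}

In this section we show that an ephemeral point has multiplicity one, and hence index zero. The inspection of zero sets at the end of the proof also appears in the proof of \cite[Proposition 4.2]{ST2}.

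\begin{Proposition}\label{prop:eph}
Let $p$ be an ephemeral point. For an identification with the local model as in Definition~\ref{def:eph}, $G$ is admissible and has multiplicity $1$.
\end{Proposition}

\begin{proof}
The map $w \mapsto wv$ is linear, so it pulls the Taylor polynomials of $g_0$ back to those of $G$. Its image lies in $Z$. Hence, by condition \ref{eph:a}, $G$ has no Taylor terms of degree less than $N$. By invariance, the term of degree $N$ involves only the monomials $w^i\overline{w}^j$ with $i+j = N$ and $i-j \in N\Z$, that is, with $i - j \in \{N,-N,0\}$. Being real, it equals $\Re(aw^N) + b|w|^N$ for some $a \in \C$ and $b \in \R$.

By Lemma~\ref{lem:line}\ref{line:a}, the function in condition \ref{eph:b} is therefore $\Re(a\zeta) + b|\zeta|$ on $Z/H \simeq \C$. Its zero set is a point if $|a|<|b|$, a closed ray if $|a| = |b| \neq 0$, and the plane if $a=b=0$. None of these is homeomorphic to $\R$. Hence $|a|>|b|$, and $m = N/N = 1$.
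\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In this section we add up the local indices and deduce Theorem~\ref{thm:main}. We use three classical facts.
\begin{itemize}
\item A proper moment map for a torus action on a connected symplectic manifold has connected fibers \cite{At,GS2,LMTW}.
\item (Poincar\'e--Hopf.) Let $F$ be a finite subset of a closed smooth surface $X$. The indices at the points of $F$ of a nowhere vanishing smooth vector field on $X \smallsetminus F$ add up to $\chi(X)$. (See \cite[\S 6]{Mil}; after multiplication by a positive function that decays fast enough at $F$, the field extends smoothly by zero.)
\item Every closed connected surface $X$ has $\chi(X) \leq 2$, and equality holds exactly if $X$ is simply connected. This is part of the classification of surfaces.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Since $\Phi$ is proper, $X$ is a compact connected Hausdorff space. It has more than one point, so it has no isolated points, and every point of $\Phi^{-1}(\beta)$ is tall.

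For each $x \in X$, choose a point $p$ in the orbit $x$. If $p$ is non-degenerate, apply Proposition~\ref{prop:nondeg}. Otherwise $p$ is ephemeral and is not a saddle; apply Proposition~\ref{prop:eph}. In either case we obtain a chart $\zeta_x \colon U_x \to \C$ centered at $x$ and a multiplicity $m(x) \in \{0,1,2\}$, which is $2$ exactly if $x$ is an orbit of saddles. In particular, $X$ is a closed surface. By Lemma~\ref{lem:index}, the local extrema of $\og$ are the points with $m(x)=0$, and they are strict. By the same lemma, we may shrink $U_x$ so that $\og \circ \zeta_x^{-1}$ is smooth and has no critical points away from $0$.

Choose a finite set $F_0 \subset X$ such that the sets $U_x$ with $x \in F_0$ cover $X$, and let $F$ be any finite set containing $F_0$. For each $x \in F$, delete from $U_x$ the points of $F$ other than $x$. The resulting charts, indexed by $F$, still cover $X$, and the overlap of two distinct charts contains no point of $F$.

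These charts form a smooth atlas. Indeed, let $x \neq x'$ be points of $F$. On the overlap we have $\zeta_x \neq 0$, so we can locally choose a smooth $N$th root, where $N$ is the degree at $x$. By \eqref{eq:zeta}, $\zeta_x^{-1}$ then lifts to the smooth map $\zeta \mapsto [1,0,\zeta^{1/N}v]$ into $M$. On the other hand, $\zeta_{x'}$ is induced by a smooth invariant function on an open subset of $M$, namely a constant multiple of the defining monomial at $x'$. Hence $\zeta_{x'} \circ \zeta_x^{-1}$ is smooth.

For this smooth structure, $\og$ is smooth and has no critical points on $X \smallsetminus F$. Choose a Riemannian metric on $X$ that is Euclidean in the chart $\zeta_x$ near each $x \in F$. Apply the Poincar\'e--Hopf theorem to the gradient of $\og$. By Lemma~\ref{lem:index}\ref{index:b},
$$\chi(X) = \sum_{x \in F} \big(1-m(x)\big).$$
The left side is a topological invariant, and so does not depend on $F$. Comparing $F_0$ with $F_0 \cup \{x\}$ shows that $m(x) = 1$ for all $x \notin F_0$. Therefore $e$ and $s$ are finite, and the sum is $e-s$.
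\end{proof}

It remains to relate $e$ to the level sets. The following standard argument takes the place of the Morse-theoretic Lemmas 7.2 and 7.3 of \cite{ST1}.

\begin{Lemma}\label{lem:levels}
Let $\varphi$ be a continuous real function on a closed connected surface $X$. Assume that all its local extrema are strict, and let $e$ be their number. Then $e \geq 2$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)},ref=(\alph*)]
\item \label{levels:a} If every level set of $\varphi$ is connected, then $e=2$.
\item \label{levels:b} If $e=2$ and $X$ is simply connected, then every level set of $\varphi$ is connected.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function is not constant, so its global maximum and minimum give $e \geq 2$.

\ref{levels:a} A strict local extremum $x$ is isolated in its level set, and hence is the whole level set. So $\varphi - \varphi(x)$ has constant sign on the connected set $X \smallsetminus \{x\}$. Thus $x$ is either the unique global maximum or the unique global minimum.

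\ref{levels:b} Since $e=2$, there is just one local minimum and one local maximum. Let $C$ be a component of an open set $\{\varphi < t\}$. The minimum of $\varphi$ on the closure of $C$ is less than $t$, so it is attained in the open set $C$. Thus every component contains a local minimum, and so $\{\varphi<t\}$ is connected. In the same way, $\{\varphi>t\}$ is connected.

Fix $c \in \varphi(X)$ and $\epsilon>0$. The connected open sets $A := \{\varphi < c+\epsilon\}$ and $B := \{\varphi > c-\epsilon\}$ cover $X$. The Mayer--Vietoris sequence
$$0 = H_1(X) \to \widetilde H_0(A \cap B) \to \widetilde H_0(A) \oplus \widetilde H_0(B) = 0$$
shows that $A \cap B = \{|\varphi - c| < \epsilon\}$ is connected. As $\epsilon$ decreases to $0$, the closures of these sets form a nested family of compact connected sets. Their intersection $\varphi^{-1}(c)$ is therefore connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
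We prove the equivalence over each $\beta \in \ft^*$ separately. Let $X := \Phi^{-1}(\beta)/T$. Since $T$ is connected, $f^{-1}(\beta,c)$ is connected exactly if its quotient $\og^{-1}(c) \subseteq X$ is. If $X$ has at most one point, then $\Phi^{-1}(\beta)$ has no tall points, and both conditions hold over $\beta$. Otherwise, Theorem~\ref{thm:count} gives
$$s = (e-2) + \big(2 - \chi(X)\big),$$
and both summands are non-negative. Hence $s=0$ exactly if $e=2$ and $X$ is simply connected. By Lemma~\ref{lem:levels}, this holds exactly if every level set of $\og$ is connected and $X$ is simply connected.
\end{proof}

\begin{Remark}
The same argument explains why degenerate points must be allowed. The proof of Proposition~\ref{prop:nondeg} shows that a tall non-degenerate point with $N \geq 3$ has multiplicity $0$. If one fiber of $\Phi$ contains three orbits of such points, then $e \geq 3$, and so some fiber of $f$ is disconnected by Lemma~\ref{lem:levels}\ref{levels:a}. This is the obstruction found in \cite[Theorem 1.3 and Remark 1.5]{ST2}.
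\end{Remark}

\end{document}
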